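# A calculus proof that 1 − λD preserves the spectral order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borcea proved that if the zeros of a real-rooted polynomial P majorize those of Q, then the zeros of P − λP′ majorize those of Q − λQ′ for every real λ. We give a half-page proof, using one implicit differentiation and one summation by parts. It needs no matrices, no eigenvalue inequalities and no structure theorem for majorization. The same computation gives Borcea's monotonicity theorem. With an additional count of residues, the method proves the Borcea–Brändén extension to general linear operators without the Helton–Vinnikov theorem.

## 1. The theorem and its earlier proofs

Let $\mathcal H_n$ be the set of monic polynomials of degree $n$ with only real zeros, and let $D=d/dz$. For $x_1\le\dots\le x_n$ write $P_x(z)=\prod_i(z-x_i)$. The *spectral order*, or majorization order, is defined by $P_y\preccurlyeq P_x$ if

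$$
d_k:=\sum_{i=1}^k(y_i-x_i)\ge0\quad(1\le k<n),\qquad d_n=0. \tag{1}
$$

This is the usual definition. Its equivalence with the definitions by convex functions and by doubly stochastic matrices is classical [7]. The main theorem of [2], announced in [4], is the following.

**Theorem A** (Borcea). *If $P,Q\in\mathcal H_n$ and $Q\preccurlyeq P$, then $Q-\lambda Q'\preccurlyeq P-\lambda P'$ for every $\lambda\in\mathbb R$.*

I know of three earlier approaches.

1. **Contractions.** Borcea [2] passes from $P$ to $Q$ by a finite chain of moves, each pushing two adjacent zeros together. He then follows the zeros of a two-parameter family through each move. The proof takes several pages.

2. **Matrices.** Pereira [8] gave simple matrix proofs of majorization theorems from [4]. This is the simplest earlier approach, and the shortest version of it that I know runs as follows. By the rank-one determinant formula, $P_x-\lambda P_x'$ is the characteristic polynomial of $\operatorname{diag}(x)+\lambda J$, where $J$ is the all-ones matrix. By the spectral theorem and Ky Fan's variational principle, the sum of its $k$ smallest eigenvalues is concave in $x$. This sum is also symmetric in $x$. Finally, by the theorems of Hardy–Littlewood–Pólya and Birkhoff, (1) makes $y$ a convex combination of permutations of $x$.

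3. **Hyperbolic polynomials in several variables.** Borcea and Brändén [3] extended Theorem A to general operators preserving real-rootedness. They use their classification of such operators, the Helton–Vinnikov theorem, Fan's theorem and chains of contractions. Leake and Ryder [6] treat degree-preserving operators through eigenvalue inequalities for multivariate hyperbolic polynomials.

**What is new.** The theorems in this note are known; the contribution is the proofs. Section 2 derives Theorem A directly from (1) and uses none of the results just listed. Besides elementary calculus, it needs only that the zeros of a monic polynomial depend continuously on its coefficients, and smoothly when they are simple. Even the real-rootedness of $P-\lambda P'$ is obtained along the way. Sections 3 and 4 give further applications and are not needed for Theorem A.

**Credit for ideas.** Formula (3) below is standard. For critical points it is the inverse-square law behind "root dragging" [1, 5]. Step (6) is the usual proof of Schur's derivative criterion [7, Ch. 3]. Borcea also uses the sum of all the zeros to pass between left and right partial sums. The simplification here comes from comparing the partial derivatives of a partial sum. Two formulas for these derivatives are visibly monotone on two overlapping ranges of indices, and this removes the need for both contractions and convexity.

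## 2. Proof of Theorem A

The case $\lambda=0$ is trivial. The reflection $P(z)\mapsto(-1)^nP(-z)$ preserves $\preccurlyeq$ and changes the sign of $\lambda$, so assume $\lambda>0$.

Let $x$ lie in the open convex set $U=\{x\in\mathbb R^n: x_1<\dots<x_n\}$. The zeros of $P_x-\lambda P_x'$ are the solutions of

$$
\sum_{i=1}^n\frac1{z-x_i}=\frac1\lambda. \tag{2}
$$

The left side falls from $+\infty$ to $-\infty$ on each interval $(x_j,x_{j+1})$, and from $+\infty$ to $0$ on $(x_n,\infty)$. So the $n$ zeros $z_j$ are real and simple, with

$$
x_1<z_1<x_2<z_2<\dots<x_n<z_n .
$$

Implicit differentiation of (2) gives

$$
\frac{\partial z_j}{\partial x_i}=\frac{c_j}{(z_j-x_i)^2},
\qquad c_j=\Big(\sum_{l}\frac1{(z_j-x_l)^2}\Big)^{-1}>0. \tag{3}
$$

The coefficient of $z^{n-1}$ shows that $\sum_j z_j=\sum_i x_i+n\lambda$. In particular, the equality required in (1) is preserved.

Fix $1\le k<n$, and put $S=z_1+\dots+z_k$ and $a_i=\partial S/\partial x_i$. Since also $S=\sum_i x_i+n\lambda-\sum_{j>k}z_j$, we have two formulas:

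$$
a_i=\sum_{j\le k}\frac{c_j}{(x_i-z_j)^2}
=1-\sum_{j>k}\frac{c_j}{(z_j-x_i)^2}. \tag{4}
$$

As $i$ runs from $1$ to $k+1$, the point $x_i$ approaches $z_{k+1},\dots,z_n$ from the left, so the second expression decreases. As $i$ runs from $k+1$ to $n$, the point $x_i$ moves away from $z_1,\dots,z_k$, so the first expression decreases. Hence, everywhere on $U$,

$$
1>a_1>a_2>\dots>a_n>0. \tag{5}
$$

Now let $x,y\in U$ satisfy (1). The mean value theorem and summation by parts give

$$
S(y)-S(x)=\sum_{i=1}^n a_i\,(y_i-x_i)=\sum_{i=1}^{n-1}(a_i-a_{i+1})\,d_i\ \ge 0, \tag{6}
$$

where the $a_i$ are evaluated at a point between $x$ and $y$. This holds for every $k$, so $P_y-\lambda P_y'\preccurlyeq P_x-\lambda P_x'$.

If there are multiple zeros, add $\varepsilon(1,2,\dots,n)$ to both $x$ and $y$. This puts them in $U$ without changing the $d_i$. Then let $\varepsilon\downarrow0$. ∎

**Remark.** Suppose that $\lambda\ne0$, that $P\ne Q$, and that at least one of $P,Q$ has simple zeros. Then the open segment between $x$ and $y$ lies in $U$, so (6) applies directly. By (5), all $n-1$ inequalities in the conclusion of Theorem A are then strict.

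## 3. Monotonicity in λ

The outer bounds in (5) give the second main result of [2].

**Theorem B** (Borcea). *If $P\in\mathcal H_n$, $\lambda_1\lambda_2\ge0$ and $|\lambda_1|\le|\lambda_2|$, then*

$$
(1-\lambda_1D)e^{\lambda_1D}P\preccurlyeq(1-\lambda_2D)e^{\lambda_2D}P .
$$

*Proof.* By reflection and continuity, we may assume that $0<\lambda_1\le\lambda_2$ and that $P=P_x$ with $x\in U$. The zeros of $(1-\lambda D)e^{\lambda D}P$ are $z_j-\lambda$, and their sum does not depend on $\lambda$. Fix $1\le k<n$ and write $S=S(x,\lambda)$. We must show that $S(x,\lambda)-k\lambda$ is nonincreasing for $\lambda>0$. After a translation, $x_k=0$.

Equation (2) is invariant under simultaneous scaling of $z$, $x$ and $\lambda$. So, with $t=1/\lambda$,

$$
\varphi(\lambda):=\sum_{j\le k}\frac{z_j-x_j}{\lambda}=S(tx,1)-t\sum_{j\le k}x_j .
$$

The $t$-derivative of the right side is $\sum_{i\le k}(a_i-1)x_i+\sum_{i>k}a_ix_i$, with the $a_i$ evaluated at $(tx,1)$. Every term is nonnegative by (5). Thus $\varphi$ is nonincreasing in $\lambda$.

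As $\lambda\downarrow0$ we have $z_j\to x_j$. Multiplying (2), at $z=z_j$, by $z_j-x_j$ shows that $(z_j-x_j)/\lambda\to1$. Hence $\varphi(0+)=k$, so $k-\varphi$ is nonnegative and nondecreasing. Therefore

$$
S(x,\lambda)-k\lambda=\sum_{j\le k}x_j-\lambda\,\big(k-\varphi(\lambda)\big)
$$

is nonincreasing. ∎

## 4. General linear operators

For a general operator there is no evident matrix model, and [3] obtains one from the Helton–Vinnikov theorem. The method of Section 2 does not need one. Write $\mathbb R_r[z]$ for the real polynomials of degree at most $r$.

**Theorem C** (Borcea–Brändén). *Let $n,m\ge2$, and let $T:\mathbb R_n[z]\to\mathbb R[z]$ be linear with $T(\mathcal H_n)\subseteq\mathcal H_m$. Then $T$ preserves $\preccurlyeq$ if and only if $T(\mathbb R_{n-2}[z])\subseteq\mathbb R_{m-2}[z]$.*

This is the majorization statement of [3, Theorem 1], normalized to monic polynomials and with the degree condition made explicit. That theorem also describes the operators by their symbols, which we do not reprove. The degree condition is evident for normalized differential operators of Laguerre–Pólya type and for normalized multiplier sequences.

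We use the following form of the Hermite–Kakeya theorem (see [9, §6.3]) and include its standard proof.

**Lemma.** *Let $F\in\mathcal H_r$ and $C\in\mathbb R_{r-1}[z]$, where $r\ge1$. Suppose that $F+sC\in\mathcal H_r$ for all real $s$. Let $\gamma$ be the coefficient of $z^{r-1}$ in $C$. Then*

$$
\frac CF=\gamma\sum_u\frac{\alpha_u}{z-u},\qquad \alpha_u\ge0,\quad\sum_u\alpha_u=1,
$$

*where $u$ runs over the distinct zeros of $F$. In particular, $C=0$ if $\gamma=0$, and $C$ has only real zeros if $\gamma\neq0$.*

*Proof.* Assume $C\ne0$. On the upper half-plane, $f=C/F$ is holomorphic, nonconstant, and takes no nonzero real value. Being an open map, it omits $0$ as well. So $\operatorname{Im}f$ has constant sign there.

At a pole $u$ with leading term $b(z-u)^{-p}$, we have

$$
\rho^p\operatorname{Im}f(u+\rho e^{i\theta})\to-b\sin p\theta\qquad(\rho\downarrow0,\ 0<\theta<\pi).
$$

Hence all poles are simple and all residues have the same sign. Since $f$ vanishes at infinity, it is the sum of its principal parts, and its residues add up to $\gamma$. ∎

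*Proof of Theorem C.* **Necessity.** If the zeros of $P\in\mathcal H_n$ sum to $0$, then $z^n\preccurlyeq P$. If $T$ preserves $\preccurlyeq$, it follows that $T(P-z^n)\in\mathbb R_{m-2}[z]$. These differences $P-z^n$ contain a nonempty open subset of $\mathbb R_{n-2}[z]$, so they span it.

**Sufficiency.** Differences of elements of $\mathcal H_n$ span $\mathbb R_{n-1}[z]$, so $T(\mathbb R_{n-1}[z])\subseteq\mathbb R_{m-1}[z]$. By the degree hypothesis, the sum of the zeros of $TP$ depends only on the sum of the zeros of $P$.

We may assume that every $TP$ with $P\in\mathcal H_n$ has simple zeros. Indeed, for $\varepsilon>0$ the operator $1-\varepsilon D$ lowers the multiplicity of each zero of a real-rooted polynomial by one. The remaining zeros of the image are real and simple, by the argument following (2). So we may prove the result for $(1-\varepsilon D)^{m-1}T$ and let $\varepsilon\downarrow0$.

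For $x\in U$, let $z_1<\dots<z_m$ be the zeros of $F=TP_x$. Fix $1\le k<m$, and put $S=z_1+\dots+z_k$ and $a_i=\partial S/\partial x_i$. By (6) and the limiting argument after it, it suffices to show that $a_i\ge a_{i+1}$.

Write $P_x=(z-x_i)(z-x_{i+1})R$ and $B=TR$. Then

$$
\frac{\partial P_x}{\partial x_i}-\frac{\partial P_x}{\partial x_{i+1}}=(x_{i+1}-x_i)R,
$$

so implicit differentiation of $F(z_j)=0$ gives

$$
a_i-a_{i+1}=-(x_{i+1}-x_i)\sum_{j\le k}\frac{B(z_j)}{F'(z_j)}. \tag{7}
$$

We must therefore show that the residues of $B/F$ in $(-\infty,z_k]$ have a nonpositive sum.

Let $\delta$ be the coefficient of $z^{m-2}$ in $B$. For $s\ge0$ we have $P_x-sR\in\mathcal H_n$, so $F-sB\in\mathcal H_m$. The squares of the zeros of $F-sB$ sum to $\sum_jz_j^2+2s\delta$. This is nonnegative for all $s\ge 0$, so $\delta\ge0$.

Let $C=T[(z-x_i)R]$, and let $\gamma$ be its coefficient of $z^{m-1}$. Put $F_t=T[(z-x_i+t)(z-x_{i+1})R]$. For all real $s$ and $t$,

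$$
F_t+s(C+tB)=T[(z-x_i+t)(z-x_{i+1}+s)R]\in\mathcal H_m .
$$

If $\gamma=0$, the Lemma gives $C+tB=0$ for all $t$. Then $B=0$ and we are done.

If $\gamma\neq0$, the Lemma gives $(C+tB)/\gamma\in\mathcal H_{m-1}$ for all $t$. We can then apply it to both pairs $(F,C)$ and $(C/\gamma,B/\gamma)$, and multiply:

$$
\frac BF=\frac CF\cdot\frac BC=\delta\sum_{u,v}\frac{\alpha_u\beta_v}{(z-u)(z-v)},
\qquad \alpha_u,\beta_v\ge0,\quad u,v\in\mathbb R .
$$

The residues of $1/((z-u)(z-v))$ in $(-\infty,z_k]$ sum to $-1/|u-v|$ if exactly one of $u,v$ lies in that interval. Otherwise they sum to $0$, including when $u=v$. So the sum in (7) is nonpositive. ∎
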